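\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\theoremstyle{definition}
\newtheorem{prop}{Proposition}
\newtheorem*{dfn}{Definition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\numberwithin{equation}{section}

\newcommand{\veps}{\varepsilon}
\newcommand{\Bz}{\mathbb{Z}}
\newcommand{\Br}{\mathbb{R}}
\newcommand{\Bc}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\const}{\mathrm{const}}

\begin{document}
\title{A constant Wronskian and Heun's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Smirnov's theorem on the finite-gap solutions of
Heun's equation. A count of orders at the half-periods shows that the Heun
polynomials, written in the elliptic variable, have a constant Wronskian.
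The formula for the solutions, the spectral curve and its genus then follow
by linear algebra. Singular spectral curves need no separate treatment.
\end{abstract}
\maketitle

\section*{Introduction}

Heun's equation with accessory parameter $\lambda$ and characteristics
$m_0,\ldots,m_3$ reads
\begin{equation}\label{eq:heun}
\frac{d^2y}{dz^2}+\frac12\left(\frac{1-2m_1}{z}+\frac{1-2m_2}{z-1}
+\frac{1-2m_3}{z-a}\right)\frac{dy}{dz}
+\frac{N(N-2m_0-1)z+\lambda}{4z(z-1)(z-a)}\,y=0,
\end{equation}
where $N=m_0+m_1+m_2+m_3$ and $a\in\Bc\setminus\{0,1\}$. We take the $m_i$
to be nonnegative integers and put
\begin{equation*}
p(z)=z(z-1)(z-a),\qquad \rho(z)=z^{m_1}(z-1)^{m_2}(z-a)^{m_3}.
\end{equation*}
In an elliptic variable \eqref{eq:heun} becomes the Schr\"odinger equation
\begin{equation}\label{eq:shr}
H\psi=E\psi,\qquad H=\frac{d^2}{dx^2}-u(x),\qquad
u(x)=\sum_{i=0}^3m_i(m_i+1)\wp(x-\omega_i),
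\end{equation}
which Darboux \cite{Dar} integrated by Hermite's method. Treibich and
Verdier \cite{TV} proved by algebraic geometry that $u$ is a finite-gap
potential, and Gesztesy and Weikard \cite{GW} gave an analytic proof.

The main theorem of Smirnov's paper \cite[Theorems 3 and 4]{Sm} describes
how the solutions depend on $\lambda$. It says that for
$\lambda\ne\lambda_1,\ldots,\lambda_{2g+1}$ a basis of solutions of
\eqref{eq:heun} is
\begin{equation}\label{eq:Y}
Y_{1,2}=\sqrt{\Psi(\lambda,z)}\,\exp\left(\pm\frac{\ii\nu}{2}
\int\frac{\rho(z)\,dz}{\Psi(\lambda,z)\sqrt{p(z)}}\right),
\qquad \nu^2=\prod_{j=1}^{2g+1}(\lambda-\lambda_j).
\end{equation}
Here $g$ is the genus of the spectral curve of $u$, the $\lambda_j$
correspond to the gap edges of $u$, and $\Psi$ is a polynomial of degree
$g$ in $\lambda$ and $N$ in $z$.

The proof in \cite{Sm} uses the higher Korteweg--de Vries flows, Novikov's
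equation and the Krichever--Hermite ansatz. The most elementary proof known
to us is Takemura's, which has three stages. First, a monodromy argument
gives an elliptic solution of the third order equation for products of
solutions of \eqref{eq:shr}. This solution is shown to be generically
unique and is normalized to be a polynomial in $E$ \cite{Tak1}. Next, an
operator commuting with $H$ is built from its coefficients \cite{Tak3}.
Finally, the degree $g$ and the spectral curve are determined by
identifying this operator with a composition of four Darboux--Crum
transformations \cite{Tak5}.

We replace these stages by one observation. The Heun polynomials lie in a
classical finite-dimensional $H$-invariant space $V$, of odd dimension
$2g+1$. At every half-period, the orders of a suitable basis of $V$ are
bounded below by two arithmetic progressions, both symmetric about $g$. So
the Wronskian of $V$ has no poles and is constant. It follows that the monic
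differential operator with kernel $V$ commutes with $H$, and the functions
\eqref{eq:Y} are its eigenvectors. The number $g$ is known from the start,
and the dependence on $\lambda$ is polynomial by construction. We use only
the Frobenius method, basic properties of $\wp$, and linear algebra.

Section~1 recalls three classical facts, with proofs. Section~2 proves
Smirnov's theorem. Section~3 derives the closed formula for $g$ and the
other usual descriptions of the branching points. The sources of the
individual ideas are listed in the concluding remarks, and the Appendix
contains two examples.

\section{Schr\"odinger operator with the Treibich--Verdier potential}

Let $\Lambda=2\omega_1\Bz+2\omega_2\Bz$ be the period lattice of $\wp$, and
let $\omega_0=0$, $\omega_3=\omega_1+\omega_2$ and $e_i=\wp(\omega_i)$ for
$i=1,2,3$. A \emph{half-period} is any point $\omega\in\frac12\Lambda$. The
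\emph{reflection} $f(x)\mapsto f(2\omega-x)$ in a half-period commutes with
$H$, and the products of two reflections are the translations by $\Lambda$.

We write $D=d/dx$, denote the Wronskian by $W[f_1,\ldots,f_n]$, and denote
the two-dimensional space of solutions of \eqref{eq:shr} by $S_E$.
Differential operators have meromorphic coefficients.

Since $u$ is complex and has poles, we use the standard algebraic
definition of the gap edges. Section~3 shows that it agrees with the
definitions by Floquet solutions and by the spectrum.

\begin{dfn}
The potential $u$ is \emph{$g$-gap} if $2g+1$ is the least odd order of a
differential operator commuting with $H$. If $A$ is a monic commuting
operator of this order and $A^2=\prod_{j=1}^{2g+1}(H-E_j)$, then the $E_j$
are the \emph{gap edges}, and $w^2=\prod_j(E-E_j)$ is the \emph{spectral
curve}. Its arithmetic genus is $g$.
\end{dfn}

\begin{prop}[\cite{Dar}]\label{prop:change}
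Choose $\Lambda$ so that $e_1-e_2=1$ and $e_1-e_3=a$. The substitution
\begin{equation}\label{eq:change}
z=e_1-\wp(x),\qquad dx=\frac{\ii\,dz}{2\sqrt{p(z)}},\qquad
y=\sqrt{\rho(z)}\,\psi,\qquad \lambda=E+\const
\end{equation}
transforms \eqref{eq:shr} into \eqref{eq:heun}.
\end{prop}

\begin{proof}
Put $(z_1,z_2,z_3)=(0,1,a)$, so that $z-z_i=e_i-\wp$ and $(dz/dx)^2=-4p$.
With $s=\rho'/(2\rho)$ and primes denoting $d/dz$, equation \eqref{eq:shr}
becomes
\begin{equation*}
4py''+(2p'-8ps)y'+\bigl(4p(s^2-s')-2p's+u+E\bigr)y=0.
\end{equation*}
Since $\wp(x-\omega_i)=e_i-p'(z_i)/(z-z_i)$, the poles of the last
coefficient at the $z_i$ cancel. Its expansion at infinity shows that it
equals $N(N-2m_0-1)z+E+\const$.
\end{proof}

The normalization of $\Lambda$ is only a choice of scale for $x$. With any
other scale one has $\lambda=E/(e_1-e_2)+\const$.

At a half-period $\omega$ put $t=x-\omega$. For $\alpha\in\Bz$ let
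$\Oo_\alpha$ be the space of convergent series
$t^\alpha(c_0+c_1t^2+c_2t^4+\cdots)$. The \emph{order} of a function at
$\omega$ is the lowest exponent in its Laurent series.

\begin{prop}[{cf.\ \cite[\S3.2]{Tak1}}]\label{prop:local}
Let $\omega\in\omega_i+\Lambda$ and $\alpha\in\{-m_i,m_i+1\}$. Then
$H\Oo_\alpha\subset\Oo_\alpha$, and for every $E$ the space $\Oo_\alpha$
contains a solution of \eqref{eq:shr} of order $\alpha$.

Consequently all solutions are meromorphic in $\Bc$. Up to constant factors
there is one even and one odd solution about $\omega$, and every other
nonzero solution has order $-m_i$ at $\omega$.
\end{prop}

\begin{proof}
The function $u-m_i(m_i+1)t^{-2}$ is even and holomorphic at $t=0$, so
\begin{equation*}
Ht^k\in(k+m_i)(k-m_i-1)\,t^{k-2}+\Oo_k.
\end{equation*}
The numerical factor vanishes for $k=\alpha$, which gives the inclusion. It
does not vanish for $k=\alpha+2,\alpha+4,\ldots$, because $-m_i$ and
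$m_i+1$ have opposite parities. So the Frobenius recursion is solvable.
\end{proof}

A vector of signs $\veps=(\veps_0,\ldots,\veps_3)$ selects the exponents
$\alpha_i=-m_i$ if $\veps_i=1$ and $\alpha_i=m_i+1$ if $\veps_i=-1$. Put
\begin{equation}\label{eq:n}
n_\veps=1-\frac12\sum_{i=0}^3\alpha_i
=\frac12\sum_{i=0}^3\veps_i\Bigl(m_i+\frac12\Bigr),\qquad
\phi_\veps=\prod_{i=1}^3(\wp-e_i)^{\alpha_i/2}.
\end{equation}
The function $\phi_\veps$ is meromorphic in $\Bc$. Its square is even and
elliptic, so reflections and translations by $\Lambda$ change it at most by
a sign.

Let $V_\veps$ be the space of functions that are holomorphic off the
half-periods and lie in $\Oo_{\alpha_i}$ at every point of
$\omega_i+\Lambda$, for $i=0,\ldots,3$. By Proposition~\ref{prop:local} it
is $H$-invariant. Different vectors $\veps$ prescribe different systems of
parities about the $\omega_i$, so the sum
\begin{equation*}
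V=\bigoplus_\veps V_\veps
\end{equation*}
is direct.

\begin{prop}[{cf.\ \cite[\S23.41]{WW}, \cite[\S3.1]{Tak1}}]\label{prop:V}
If $n_\veps$ is a positive integer, then $V_\veps$ consists of the
functions $\phi_\veps\,q(\wp)$, where $q$ is a polynomial of degree less
than $n_\veps$. Otherwise $V_\veps=0$.
\end{prop}

\begin{proof}
For $f\in V_\veps$ the ratio $f/\phi_\veps$ is holomorphic off $\Lambda$
and even about $\omega_1$, $\omega_2$, $\omega_3$. So it is an even
elliptic function, and therefore a polynomial in $\wp$. Conversely, for a
polynomial $q\ne0$ the function $\phi_\veps q(\wp)$ satisfies all the
conditions off $\Lambda$. At the points of $\Lambda$ it is even or odd, of
order
\begin{equation*}
-\alpha_1-\alpha_2-\alpha_3-2\deg q=\alpha_0+2(n_\veps-1-\deg q).
\end{equation*}
So it lies in $V_\veps$ exactly when $n_\veps-1-\deg q$ is a nonnegative
integer.
\end{proof}

\section{The Wronskian and the finite-gap solutions}

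For each $i$ write $V=V_i^+\oplus V_i^-$, where $V_i^\pm$ is the sum of the
$V_\veps$ with $\veps_i=\pm1$.

\begin{lem}\label{lem:W}
There is an integer $g\geqslant0$ such that, for $i=0,\ldots,3$,
\begin{equation}\label{eq:dim}
\dim V=2g+1,\qquad \dim V_i^+=g+m_i+1,\qquad \dim V_i^-=g-m_i.
\end{equation}
The Wronskian of a basis of $V$ is a nonzero constant.
\end{lem}

\begin{proof}
By \eqref{eq:n}, the number $n_\veps$ is an integer exactly for the eight
vectors with $\veps_0\veps_1\veps_2\veps_3=(-1)^N$. Summing over these, we
have $\sum\veps_i\veps_j=0$ for $j\ne i$, and hence
$\sum\veps_in_\veps=4m_i+2$. The change $\veps\mapsto-\veps$ reverses the
sign of $n_\veps$ and preserves $\veps_in_\veps$, so the terms with
$n_\veps>0$ give half of this sum. By Proposition~\ref{prop:V} this means
that $\dim V_i^+-\dim V_i^-=2m_i+1$, and \eqref{eq:dim} follows.

The Wronskian $W$ is not identically zero, and a change of basis only
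multiplies it by a nonzero constant. Taking a basis from the spaces
$V_\veps$, we see that $W^2$ is elliptic and holomorphic off the
half-periods. It remains to show that $W$ has no pole at $\omega_i$.

Choose bases of $V_i^+$ and $V_i^-$ whose elements have strictly increasing
orders at $\omega_i$. These spaces lie in $\Oo_{-m_i}$ and $\Oo_{m_i+1}$,
so by \eqref{eq:dim} the orders are at least
\begin{equation*}
-m_i,\ -m_i+2,\ \ldots,\ 2g+m_i
\qquad\text{and}\qquad
m_i+1,\ m_i+3,\ \ldots,\ 2g-m_i-1.
\end{equation*}
(The second list is empty if $g=m_i$.) Both lists are symmetric about $g$,
so the sum of all $2g+1$ orders is at least $g(2g+1)$. Every term of the
determinant $W$ contains $0+1+\cdots+2g=g(2g+1)$ differentiations, and each
of them lowers the order by at most one. Hence $W$ is holomorphic at
$\omega_i$.
\end{proof}

Fix a basis $f_1,\ldots,f_{2g+1}$ of $V$ and put
\begin{equation}\label{eq:A}
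A\psi=\frac{W[f_1,\ldots,f_{2g+1},\psi]}{W[f_1,\ldots,f_{2g+1}]},
\qquad R(E)=\det\bigl(E-H|_V\bigr)=\prod_{j=1}^{2g+1}(E-E_j).
\end{equation}
Thus $A$ is the unique monic operator of order $2g+1$ with kernel $V$.

\begin{lem}\label{lem:A}
The operator $A$ commutes with $H$ and anticommutes with every reflection.
For every $E$ we have $\dim(V\cap S_E)\leqslant1$, and $A$ does not act on
$S_E$ as a scalar.
\end{lem}

\begin{proof}
The coefficient of $D^{2g}$ in $A$ is $-W'/W$, which is zero by
Lemma~\ref{lem:W}. Hence $HA-AH$ has order at most $2g$. It annihilates the
$(2g+1)$-dimensional space $V$, so it is zero. A reflection $\sigma$
preserves $V$, so $-\sigma A\sigma$ is monic of order $2g+1$ with kernel
$V$. Therefore it equals $A$.

If $S_E\subset V$, then $S_E$ has a basis $f\in V_\veps$,
$h\in V_{\veps'}$, because the summands of $V$ are $H$-invariant. By
Proposition~\ref{prop:local}, $f$ and $h$ have opposite parities about every
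half-period, so $\veps'=-\veps$. But $n_\veps$ and $n_{-\veps}=-n_\veps$
cannot both be positive. Thus $S_E\not\subset V$, that is, $A\ne0$ on
$S_E$. A nonzero scalar does not anticommute with a reflection.
\end{proof}

\begin{thm}\label{thm:curve}
The potential $u$ is $g$-gap, and $A^2=R(H)$. Thus the gap edges are the
eigenvalues $E_j$ of $H$ on $V$, counted with multiplicity.
\end{thm}

\begin{proof}
If $bD^k+\cdots$ commutes with $H$, then $b$ is constant, as the
coefficient of $D^{k+1}$ in the commutator shows. Let $B$ be a monic
operator of least odd order commuting with $H$. By induction on the order,
every operator commuting with $H$ has the form
\begin{equation}\label{eq:comm}
q(H)B+r(H)
\end{equation}
with polynomials $q$ and $r$. Write $A$ in this form. At a root $E$ of $q$
it would act on $S_E$ as a scalar, contrary to Lemma~\ref{lem:A}. So $q$ is
a nonzero constant, $A$ has the least odd order, and we may take $B=A$.

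Now write $A^2$ in the form \eqref{eq:comm}. Conjugation by a reflection
fixes $A^2$ and $r(H)$ and changes the sign of $q(H)A$. So $A^2=r(H)$,
where $r$ is monic of degree $2g+1$, and $r(H)$ annihilates $V$. By
Lemma~\ref{lem:A} the eigenspaces of $H|_V$ are one-dimensional, so its
minimal polynomial is $R$. Hence $r=R$.
\end{proof}

\begin{thm}[Smirnov]\label{thm:main}
Let $\lambda_j$ correspond under \eqref{eq:change} to the gap edges $E_j$,
$j=1,\ldots,2g+1$. There is a polynomial
\begin{equation*}
\Psi(\lambda,z)=\rho(z)\lambda^g+b_1(z)\lambda^{g-1}+\cdots+b_g(z),
\end{equation*}
of degree $N$ in $z$, such that for every
$\lambda\ne\lambda_1,\ldots,\lambda_{2g+1}$ the functions \eqref{eq:Y} form
a basis of solutions of \eqref{eq:heun}. For all $\lambda$ it satisfies the
third order equation for products of solutions of \eqref{eq:heun}.
\end{thm}

\begin{proof}
The operators $H^k$ and $DH^k$ are monic of orders $2k$ and $2k+1$, so we
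can write
\begin{equation*}
A=\sum_{k=0}^g\bigl(F_k(x)D+G_k(x)\bigr)H^k,\qquad F_g=1.
\end{equation*}
Put $F(x,E)=\sum_kF_k(x)E^k$. Then
\begin{equation}\label{eq:F}
f\,Ah-h\,Af=F(x,E)\,W[f,h]\qquad\text{for }f,h\in S_E.
\end{equation}

Let $\nu^2=R(E)\ne0$. On $S_E$ the operator $A$ is not a scalar and its
square is $\nu^2$. So $S_E$ has a basis $\psi_\pm$ with
$A\psi_\pm=\pm\nu\psi_\pm$, which we normalize by $W[\psi_-,\psi_+]=2\nu$.
Now \eqref{eq:F} gives $\psi_+\psi_-=F$, and hence
$D\log(\psi_+/\psi_-)=2\nu/F$. Therefore, up to constant factors,
\begin{equation*}
\psi_\pm=\sqrt F\,\exp\left(\pm\nu\int\frac{dx}{F}\right).
\end{equation*}
Under \eqref{eq:change} these functions become \eqref{eq:Y}, with
$\Psi=\rho F$.

We check that $\Psi$ is a polynomial. A reflection $\sigma$ is an
involution anticommuting with $A$, so $\sigma\psi_+=c\psi_-$ and
$\sigma\psi_-=c^{-1}\psi_+$ for some constant $c$. Thus $F=\psi_+\psi_-$ is
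invariant under all reflections. It is therefore an even elliptic function,
that is, a rational function of $z$. Moreover, $\psi_\pm$ are neither even
nor odd about $\omega_i$, so they have order $-m_i$ there by
Proposition~\ref{prop:local}. Hence $F$ has orders
$-m_0,-m_1,-m_2,-m_3$ at $z=\infty,0,1,a$ and is holomorphic elsewhere. So
$\rho F$ is a polynomial in $z$ of degree exactly $N$.

Interpolation at $g+1$ such values of $E$ shows that every $\rho F_k$ is a
polynomial in $z$ of degree at most $N$. As $F_g=1$ and $\lambda=E+\const$,
the function $\Psi$ has the stated form. Finally, $\Psi=Y_1Y_2$ satisfies
the equation for products when $R(E)\ne0$, and so for all $\lambda$ by
continuity.
\end{proof}

\begin{rem}
The potential is unchanged by $m_i\mapsto-m_i-1$, and
Proposition~\ref{prop:change} does not use the signs of the $m_i$. So the
same functions $\psi_\pm$ give the solutions of \eqref{eq:heun} for
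arbitrary integer characteristics.
\end{rem}

\section{Branching points and Heun polynomials}

The closed formula for the genus \cite{GW,Sm,Tak5} can be read off from
\eqref{eq:dim}.

\begin{cor}\label{cor:genus}
For every $a\ne0,1$,
\begin{equation*}
g=\begin{cases}
\max\bigl\{\max_i m_i,\ N/2-\min_i m_i\bigr\},& N\text{ even},\\[2pt]
\max\bigl\{\max_i m_i,\ (N+1)/2\bigr\},& N\text{ odd}.
\end{cases}
\end{equation*}
\end{cor}

\begin{proof}
As $\dim V$ is symmetric in the $m_i$, we may assume that
$m_0\geqslant m_1\geqslant m_2\geqslant m_3$. By \eqref{eq:dim},
$g=m_0+\dim V_0^-$. Only one vector with $\veps_0=-1$ can give a positive
integer $n_\veps$. For even $N$ it is $(-,+,+,-)$, with
$n_\veps=N/2-m_3-m_0$. For odd $N$ it is $(-,+,+,+)$, with
$n_\veps=(N+1)/2-m_0$.
\end{proof}

At a gap edge $E=E_j$ the operator $A$ is nonzero on $S_E$ and has square
zero there. So $S_E$ has a basis $f,h$ with
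\begin{equation}\label{eq:jordan}
Ah=f,\qquad Af=0.
\end{equation}
The function $f$ spans $V\cap S_E$, and hence lies in one of the $V_\veps$.

\begin{cor}\label{cor:heun}
Equation \eqref{eq:heun} has a nonzero solution
\begin{equation*}
y=z^{\mu_1}(z-1)^{\mu_2}(z-a)^{\mu_3}q(z),\qquad
\mu_i\in\{0,m_i+\tfrac12\},
\end{equation*}
with $q$ a polynomial \textup(a Heun polynomial\textup), if and only if
$\lambda$ is one of the $\lambda_j$. In that case $y$ is unique up to a
factor, and $\Psi(\lambda_j,z)$ is a nonzero constant multiple of $y^2$.
\end{cor}

\begin{proof}
By Propositions~\ref{prop:change}--\ref{prop:V}, such solutions correspond
to the nonzero elements of the spaces $V_\veps\cap S_E$. These exist exactly
for $E=E_j$, and are then the multiples of $f$. By \eqref{eq:F} and
\eqref{eq:jordan}, $f^2=F(x,E_j)\,W[f,h]$.
\end{proof}

A \emph{Floquet solution} of \eqref{eq:shr} is a common eigenfunction of
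the translations by $\Lambda$. In \cite{Sm} the gap edges are recognized as
the points where the two Floquet solutions become dependent.

\begin{cor}\label{cor:floquet}
If $R(E)\ne0$, then $\psi_\pm$ are Floquet solutions. If $R(E)=0$, there is
exactly one Floquet solution, up to a factor.
\end{cor}

\begin{proof}
A translation is a product of two reflections, so it commutes with $A$.
This proves the first assertion. If $R(E)=0$, a translation also sends the
function $f\in V_\veps$ of \eqref{eq:jordan} to $\pm f$, so it acts on
$S_E$ as $\pm1+cA$. A second Floquet solution would force $c=0$ for all
translations. All reflections would then agree on $S_E$ up to sign, and one
solution would have the parity opposite to that of $f$ about every
half-period. This solution would lie in $V_{-\veps}=0$.
\end{proof}

\begin{rem}
Suppose that, for a suitable scale of $x$, the lattice contains a real
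period $T>0$ and $u$ is real and smooth on a line $x_0+\Br$. The ends of
the spectral bands of $H$ on this line are the $E$ for which translation by
$T$ is not diagonalizable on $S_E$ \cite{MW}. These are exactly the $E_j$.

Indeed, by the last proof it suffices to show that $c\ne0$ for this
translation at $E=E_j$. The coefficients of $A$ are smooth on the line by
\eqref{eq:A} and Lemma~\ref{lem:W}. The formal adjoint $A^*$ commutes with
$H$, and $A+A^*$ has order less than $2g+1$, so it is a polynomial in $H$ by
\eqref{eq:comm}. If $c=0$, integration by parts over a period gives no
boundary terms on $S_E$. Then the nonzero nilpotent operator $A|_{S_E}$ is
normal for the $L^2$ scalar product, which is impossible.
\end{rem}

\section*{Concluding remarks}

The theorems and corollaries above are known
\cite{TV,GW,Sm,Tak1,Tak3,Tak5}, and so are most of the tools. The space $V$
and the incompatibility of $\veps$ and $-\veps$ used in Lemma~\ref{lem:A}
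appear in \cite[\S3]{Tak1}. The numbers $n_\veps$ appear in
\cite[Lemma~2]{Sm}. The proof that $A$ commutes with $H$ is the usual
argument for Darboux--Crum transformations; see \cite{Crum} and
\cite[Proposition~2.1]{Tak5}. Letting a commuting operator act on $S_E$ is
the method of Burchnall and Chaundy \cite{BC}. Recovering two solutions
from their product goes back to Hermite \cite[\S23.7]{WW}.

The constancy of the Wronskian is also known, as a consequence of the
existence of a commuting operator. Takemura conjectured the determinant
formula \eqref{eq:A}, with constant denominator, in \cite[\S3.2]{Tak3}. He
proved it there when two of the $m_i$ vanish, and in general in
\cite[\S6]{Tak5}. This is the work closest to ours. For smooth real
potentials already known to be finite-gap, the constant Wronskian and the
oddness of $A$ are discussed in \cite[\S2.2]{CJP}. Our contribution is the
direct proof of Lemma~\ref{lem:W} and its use as the starting point. We have
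not found this argument in the literature.

Takemura \cite[\S3.1]{Tak3} pointed out that a count of Heun polynomials
does not by itself determine the genus, because the polynomials involved
may have multiple roots. This difficulty does not arise here, since
Lemma~\ref{lem:W} uses any basis of $V$ and does not require a basis of
eigenfunctions. The second example below shows the difference.

\appendix
\section{Two simple examples}

The labels are the characteristics $(m_0,m_1,m_2,m_3)$.

\begin{description}
\item[(1,0,0,0)]
The space $V$ is spanned by the three functions $\sqrt{\wp-e_i}$, with
eigenvalues $e_i$. The lists of orders in Lemma~\ref{lem:W} are $-1,1,3$ at
$\omega_0$, and $0,2$ and $1$ at each other $\omega_i$. We have
\begin{equation*}
A=DH-\wp D+\tfrac12\wp',\qquad F=E-\wp.
\end{equation*}
Since $\lambda=E+2e_1$ and $3e_1=a+1$, this gives, as in \cite{Sm},
\begin{equation*}
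\Psi=\lambda+z-a-1,\qquad \nu^2=(\lambda-1)(\lambda-a)(\lambda-a-1).
\end{equation*}

\item[(2,0,0,0)]
The space $V$ is spanned by $1$, $\wp$ and the three functions
$\sqrt{(\wp-e_j)(\wp-e_k)}$, whose eigenvalues are $-3e_i$, where
$\{i,j,k\}=\{1,2,3\}$. Since $H1=-6\wp$ and $H\wp=-g_2/2$, where $g_2$ is
the Weierstrass invariant,
\begin{equation*}
R(E)=(E^2-3g_2)\prod_{i=1}^3(E+3e_i).
\end{equation*}
For $g_2=0$ the operator $H|_V$ has a Jordan block, and there are only four
Heun polynomials. The dimension of $V$ is still $5$, and the proof applies
unchanged with $g=2$.
\end{description}

\end{document}
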